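# A short proof that asymptotic cones of mapping class groups are median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrstock, Druţu and Sapir proved that every asymptotic cone of a mapping class group has an equivariant bi-Lipschitz embedding in an $\ell^1$-product of real trees. The image is median, and limits of hierarchy paths go to geodesics. We give a short proof, for the same embedding, directly from the classical results of Masur and Minsky. We also derive their finiteness theorem for homomorphisms from Kazhdan groups.

## 1. Introduction

Let $S$ be a compact connected orientable surface of genus $g$ with $b$ boundary components, and assume $\xi=3g-3+b\ge1$. Nothing is lost: the torus has the same mapping class group as the one-holed torus, and the other excluded groups are finite. The group $\mathrm{MCG}(S)$ acts properly and cocompactly on the marking graph $\mathcal M(S)$. As in [BDS], we therefore work with an arbitrary asymptotic cone $(X,d)$ of $\mathcal M(S)$.

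A sequence of subsurfaces $U=(U_n)$ gives a cone $X_U$ of the graphs $\mathcal M(U_n)$, and a projection $X\to X_U$. Let $\delta_U$ be the largest pseudometric on $X_U$ that is at most the cone metric and vanishes on pairs of sequences at bounded distance in the curve graphs of the $U_n$. Let $T_U$ be the associated metric space, and let $x_U\in T_U$ be the image of $x\in X$. Put
$$\psi(x)=(x_U)_U,\qquad D(x,y)=\sum_U\delta_U(x_U,y_U).$$

**Theorem A** ([BDS, Theorem 1.1]). *Each $T_U$ is a real tree, the map $\psi\colon X\to\prod_UT_U$ is equivariant, and the following hold for the $\ell^1$-metric.*

1. *$\psi$ is bi-Lipschitz: $C^{-1}d\le D\le Cd$, where $C$ depends only on $S$.*
2. *$\psi$ maps limits of hierarchy paths onto geodesics.*
3. *$\psi(X)$ is closed under coordinatewise medians, and so is a median space.*

In [BDS] the trees are defined by collapsing the pieces of a tree-graded structure on $X_U$. Section 4 proves that they are the same trees, and makes explicit a convention that [BDS] needs in complexity one.

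**Theorem B** ([BDS, Theorem 6.2 and Corollary 6.3]). *A finitely generated group with infinitely many pairwise non-conjugate homomorphisms to $\mathrm{MCG}(S)$ acts with unbounded orbits on an asymptotic cone of $\mathrm{MCG}(S)$, and does not have property (T).*

### Previous proofs

The proof of Theorem A in [BDS] uses the theory of tree-graded spaces and the classification of pieces in [BKMM]. To obtain medians, it describes the image of $X$ in each $T_U\times T_V$, realizes medians in finitely many coordinates by two inductions, and passes to a limit. Theorem B takes a long analysis of fixed sets of pure elements. The addendum [BDS2] gives a shorter route to the statement about (T), but relies on Theorem A.

To my knowledge, the simplest later approaches are the following two.

* Bestvina, Bromberg and Fujiwara [BBF] construct quasi-trees of curve graphs. This yields a bi-Lipschitz embedding of $X$ in a finite product of real trees. Medians require further input.
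* Bowditch [B1, B2] obtains a median on $X$, and an embedding in a finite product of trees, from the theory of coarse median spaces and median algebras. His starting point is the centroid of [BM2], which rests on the consistency theorem of [BKMM]. Zeidler [Z] constructs an invariant median metric and deduces the statement about (T) using Bowditch's CAT(0) metric [B3].

Casals-Ruiz, Hagen and Kazachkov [CHK] extend the picture to hierarchically hyperbolic spaces. All these theories have wider scope than this note.

### What is new

The new contribution is the proof. It uses no classification of pieces, consistency theorem, centroids, projection complexes or structure theory of median algebras.

With the above definition of $\delta_U$, thin triangles give the tree property and (2) at once (Lemma 1). Only one fact about the interaction of two coordinates is needed (Lemma 2). The upper bound in (1) holds because at almost every time at most $\xi$ coordinates of a path are moving. The lower bound is an induction on $\xi$. The median of $x,y,z$ is a maximal point reached by moving from $x$ towards both $y$ and $z$.

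Some ideas are retained from [BDS]. Lemma 2 is a weak form of their Theorem 4.21, and Step 1 of §3.3 follows their Lemma 4.10. They also use product regions to construct medians. No result of [BDS] is assumed.

## 2. Background and notation

A *domain* is an isotopy class of connected essential subsurfaces other than pairs of pants. We allow $S$ and non-peripheral annuli. A domain $U$ has a curve graph $\mathcal C(U)$ and a marking graph $\mathcal M(U)$, which coincide for an annulus. We write $d_U$ for the distance between projections to $\mathcal C(U)$. We write $\partial U$ for the multicurve of boundary curves that are non-peripheral in $S$.

A multicurve *cuts* $V$ if its projection to $\mathcal C(V)$ is nonempty. Given $U$, every domain is contained in $U$, disjoint from $U$, or cut by $\partial U$. Here the boundary annuli of a non-annular $U$ count as disjoint from $U$. Thus if two distinct domains are not disjoint, the boundary of one cuts the other. At most $\xi$ domains are pairwise disjoint.

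For a multicurve $\Delta$, let $Q(\Delta)$ be the set of markings whose base contains $\Delta$. The *factors* of $\Delta$ are the annuli about its curves and the components of $S\setminus\Delta$ other than pants.

We use the following facts from Masur–Minsky theory [MM1, MM2]. Their constants, including $L$, depend only on $S$, and they also apply with a non-annular domain in place of $S$. For these formulations see [BM1, §1.3 and Lemma 2.1], and for (M4) also [Mo, §2] and [Du, §8].

**(M1) Hyperbolicity.** The graphs $\mathcal C(Y)$ are uniformly hyperbolic, and markings project to sets of uniformly bounded diameter. If the bases of $x,y$ share a curve that cuts $Y$, then $d_Y(x,y)\le L$.

**(M2) Distance formula** [MM2, Theorem 6.12]. For each sufficiently large $K$, the distance from $x$ to $y$ in $\mathcal M(S)$ agrees with the sum of those $d_Y(x,y)$ that exceed $K$, up to multiplicative and additive constants depending on $K$.

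**(M3) Bounded geodesic image** [MM2, Theorem 3.1]. If $Y\ne S$ and $d_Y(x,y)>L$, then every geodesic in $\mathcal C(S)$ from a base curve of $x$ to a base curve of $y$ has a vertex that does not cut $Y$.

**(M4) Hierarchy paths** [MM2, §§4–6]. Any two markings $x,y$ are joined by a hierarchy path. Such a path has the following properties.

* (a) It is a uniform quasi-geodesic.
* (b) Its projection to each $\mathcal C(Y)$ is a uniform unparametrized quasi-geodesic.
* (c) It meets $Q(\partial Y)$ whenever $d_Y(x,y)>L$.
* (d) It lies in $\bigcup_iQ(\alpha^i)$ for some geodesic $\alpha^0,\dots,\alpha^k$ in $\mathcal C(S)$ from a base curve of $x$ to one of $y$.

**(M5) Restrictions and product regions.** There are coarsely $L$-Lipschitz maps $\mathcal M(S)\to\mathcal M(U)$, $x\mapsto x|_U$, which preserve the projections to all $\mathcal C(Y)$ with $Y\subseteq U$ up to uniformly bounded error. Up to such errors they are equivariant and compatible with further restriction. They give a uniform quasi-isometry $Q(\Delta)\to\prod_W\mathcal M(W)$, where $W$ runs over the factors of $\Delta$.

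### Passing to the cone

Fix a non-principal ultrafilter $\omega$, basepoints $o_n$ and scales $\lambda_n\to\infty$. From now on curves, domains and markings are sequences, considered modulo $\omega$. Statements about them, including boundedness, are meant $\omega$-almost surely. Set
$$X_U=\lim\nolimits_\omega\big(\mathcal M(U_n),\ \lambda_n^{-1}d_{\mathcal M(U_n)},\ o_n|_{U_n}\big),\qquad X=X_S.$$
These are complete geodesic spaces, and we denote all their metrics by $d$. Restriction gives $L$-Lipschitz maps $X\to X_U$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $S$.

We use the same letter for a point of $X_U$ and a chosen sequence representing it. For such *sequences*, write $x\sim y$ if $d_{U_n}(x_n,y_n)$ is bounded. A *chain* from $x$ to $y$ is a finite list of such sequences $x=z_0,\dots,z_k=y$. Its link $(z_i,z_{i+1})$ is *free*, and costs $0$, if $z_i\sim z_{i+1}$. Otherwise the link is *paid*, and costs $d(z_i,z_{i+1})$. The pseudometric of the introduction is
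$$\delta_U(x,y)=\inf\{\text{total cost of a chain from }x\text{ to }y\}.$$
Since $\delta_U\le d$, it does not depend on representatives. For an annulus, $\delta_U=d$. For $x,y\in X$ we abbreviate $\delta_U(x_U,y_U)$ to $\delta_U(x,y)$.

Let $G$ be the group of sequences $(g_n)$ in $\mathrm{MCG}(S)$ that move $o_n$ by $O(\lambda_n)$. An element $g\in G$ maps $X_U$ isometrically to $X_{gU}$, preserves $\sim$, and commutes with restriction. So it induces isometries $T_U\to T_{gU}$ with $(gx)_{gU}=g(x_U)$. This is the equivariance in Theorem A.

## 3. Proof of Theorem A

### 3.1. Trees and geodesics

For sequences representing points of $X_U$, say that $z$ is *between* $x$ and $y$ if, in $\mathcal C(U)$, it is at bounded distance from a geodesic joining them.

**Lemma 1.** *If $z$ is between $x$ and $y$, then $\delta_U(x,z)+\delta_U(z,y)=\delta_U(x,y)$. The space $T_U$ is a real tree.*

*Proof.* Write $\delta=\delta_U$. We first show that
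$$z\text{ between }a\text{ and }b\quad\Longrightarrow\quad\delta(a,z)\lesssim\operatorname{cost}(a,b).\tag{$*$}$$
If $a\sim b$, then $a\sim z$ and $\delta(a,z)=0$. Otherwise join $a$ to $b$ by a hierarchy path in $\mathcal M(U)$, or by a geodesic if $U$ is an annulus. By (M4b) and the Morse lemma, $z\sim z'$ for some $z'$ on this path. Then $\delta(a,z)\le d(a,z')\lesssim d(a,b)$ by (M4a).

Now let $z$ be between $x$ and $y$. Choose a chain $(z_i)$ from $x$ to $y$ of cost at most $\delta(x,y)+\varepsilon$. Subdividing paid links along geodesics, we may assume that each link costs at most $\varepsilon$. By thin triangles, applied finitely many times, $z$ is between $z_i$ and $z_{i+1}$ for some $i$. So $\delta(z_i,z)\le C\varepsilon$ by $(*)$, with $C$ depending only on $S$. Hence
$$\delta(x,z)+\delta(z,y)\le\delta(x,z_i)+\delta(z_i,y)+2C\varepsilon\le\delta(x,y)+(2C+1)\varepsilon.$$
Letting $\varepsilon\to0$ proves the first assertion. By (M4b), $\delta$ is therefore additive along limits of hierarchy paths. These limits are continuous, so $T_U$ is geodesic.

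Given $w,x,y,z$, hyperbolicity provides a point $m$ on a hierarchy path from $x$ to $y$ that is between each two of $w,x,y$. The Gromov product for $\delta$ then satisfies $(x|y)_w=\delta(w,m)$. By thin triangles, $m$ is between $x,z$ or between $z,y$. Hence $\delta(w,m)\ge\min\{(x|z)_w,(z|y)_w\}$. So $T_U$ is geodesic and $0$-hyperbolic, that is, a real tree. ∎

By (M4b) and Lemma 1, every $\delta_U$ is additive along a limit of hierarchy paths in $X$. Such a path from $x$ to $y$ thus traverses each segment $[x_U,y_U]$ monotonically, and $D$ is additive along it. Part (2) follows as soon as (1) is proved.

**Lemma 2.** *Suppose that $\partial U$ cuts $V$. There is a point $\rho^U_V\in T_V$ such that $q_V=\rho^U_V$ for every $q\in X$ represented in $Q(\partial U)$. For all $x,y\in X$,*
$$x_U\ne y_U\quad\Longrightarrow\quad\rho^U_V\in[x_V,y_V].$$

*Proof.* By (M1), all such $q$ have the same image in $T_V$. Call it $\rho^U_V$, choosing any point if there is no such $q$. If $x_U\neq y_U$, then $d_U(x,y)$ is unbounded. By (M4c), some such $q$ lies on a hierarchy path from $x$ to $y$, and so $q_V\in[x_V,y_V]$. ∎

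### 3.2. The upper bound

**Lemma 3.** *If every coordinate $\gamma_U$ of a map $\gamma\colon[0,r]\to X$ is $\ell$-Lipschitz, then $D(\gamma(0),\gamma(r))\le\xi\ell r$.*

*Proof.* The functions $f_U(t)=\delta_U(\gamma(0),\gamma(t))$ are $\ell$-Lipschitz. Suppose that $\partial U$ cuts $V$, and that $f_U'(t)$ and $f_V'(t)$ both exist and are nonzero.

For $s\neq t$ near $t$ we have $\gamma_U(s)\ne\gamma_U(t)$, so $\rho^U_V\in[\gamma_V(s),\gamma_V(t)]$ by Lemma 2. Letting $s\to t$ gives $\gamma_V(t)=\rho^U_V$. Since $f'_V(t)\ne0$, the time $t$ is an isolated point of $\gamma_V^{-1}(\rho^U_V)$. There are only countably many such times.

Hence, for any finite set $F$ of domains and almost every $t$, the $U\in F$ with $f_U'(t)\ne0$ are pairwise disjoint. There are at most $\xi$ of them, so
$$\sum_{U\in F}f_U(r)=\int_0^r\sum_{U\in F}f_U'(t)\,dt\le\xi\ell r.$$
Take the supremum over $F$. ∎

Applying Lemma 3 to a geodesic of $X$ gives $D\le\xi L\,d$.

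### 3.3. The lower bound

We prove $d\lesssim D$ by induction on $\xi$. For every domain $W\ne S$ we may assume
$$d(x|_W,y|_W)\lesssim\sum_{U\subseteq W}\delta_U(x,y).\tag{$**$}$$
Indeed, this is trivial for annuli, which are the only proper domains when $\xi=1$. For other $W$ it is the induction hypothesis, since the $W_n$ have $\omega$-almost surely one topological type.

**Step 1: $x\sim y$.** Join a base curve of $x$ to one of $y$ by a geodesic $\alpha^0,\dots,\alpha^k$ in $\mathcal C(S)$. Its length $k$ is bounded, hence $\omega$-almost surely constant. By (M3), each proper domain with large projection distance lies in a factor of some $\alpha^i$.

Apply (M2) to $S$, with a sufficiently large threshold, and to these finitely many factors. The term $d_S(x,y)$ and all additive errors disappear on rescaling. Together with $(**)$ this gives, with constants independent of $k$,
$$d(x,y)\ \lesssim\ \sum_{i=0}^k\ \sum_{W\text{ a factor of }\alpha^i}d(x|_W,y|_W)\ \lesssim\ \sum_{i=0}^k\ \sum_{U\text{ not cut by }\alpha^i}\delta_U(x,y).$$
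A curve that does not cut $U$ is within distance $1$ of each curve of $\partial U$. So each $U$ occurs for at most three values of $i$, and the last sum is at most $3D(x,y)$.

**Step 2: the general case.** Fix $\varepsilon>0$. Among chains from $x$ to $y$ in $X_S$ of cost at most $\delta_S(x,y)+\varepsilon$, choose one with the fewest links. Let $c$ be its cost.

We claim that each $\delta_U$ is nonzero on at most one free link. If it is nonzero on the free link $(z_i,z_{i+1})$, then $U\ne S$. By (M3), $\partial U$ is at bounded distance from $z_i$ and $z_{i+1}$ in $\mathcal C(S)$. If the same held for a later free link $(z_j,z_{j+1})$, then $z_i\sim z_{j+1}$. We could then shorten the chain without increasing its cost. This proves the claim.

The triangle inequality in $T_U$ now gives
$$\sum_{\text{free}}\delta_U(z_i,z_{i+1})\le\delta_U(x,y)+\sum_{\text{paid}}\delta_U(z_i,z_{i+1}).$$
Sum over $U$. Use Step 1 on the free links and the upper bound on the paid links. We obtain $\sum_{\text{free}}d(z_i,z_{i+1})\lesssim D(x,y)+c$. Since $c\le D(x,y)+\varepsilon$,
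$$d(x,y)\le c+\sum_{\text{free}}d(z_i,z_{i+1})\lesssim D(x,y)+\varepsilon.$$
This proves (1) and (2). In particular, $(X,D)$ is a complete geodesic metric space.

### 3.4. Medians

For $a,b\in X$ let
$$I(a,b)=\{p: D(a,p)+D(p,b)=D(a,b)\}=\{p:p_V\in[a_V,b_V]\text{ for all }V\}.$$
Fix $x,y,z\in X$, and let $m_V\in T_V$ be the median of $x_V,y_V,z_V$.

Order the closed set $P=I(x,y)\cap I(x,z)$, which contains $x$, by declaring $p\le q$ if $p\in I(x,q)$. On a totally ordered subset, $D(x,\cdot)$ is an increasing isometric embedding into $[0,D(x,y)]$. Such a subset is therefore a Cauchy net, and its limit is an upper bound in $P$. By Zorn's lemma, $P$ has a maximal element $p$. We show that $p_U=m_U$ for every $U$.

Suppose that $p_U\ne m_U$. It suffices to find
$$q\in I(p,y)\cap I(p,z),\qquad q\ne p,$$
since the triangle inequality then gives $q\in P$ and $p<q$, a contradiction.

As $p_U\in[x_U,m_U]$, the segment $[p_U,m_U]$ equals $[p_U,y_U]\cap[p_U,z_U]$, and it meets $[y_U,z_U]$ only in $m_U$. On a limit of hierarchy paths from $p$ to $y$, choose $c$ such that $c_U$ is the midpoint of $[p_U,m_U]$.

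If $U=S$, put $q=c$. Otherwise use (M5) to choose a sequence $q$ in $Q(\partial U)$ that agrees, up to bounded error, with $c$ in the factor $U$ and with $p$ in all other factors. This sequence represents a point of $X$. Indeed, $p_U\ne y_U$, so by (M4c) some point of $X$ is represented in $Q(\partial U)$, and $q$ is at finite rescaled distance from it in every factor.

We have $q_U=c_U\ne p_U$, so $q\neq p$. It remains to check that $q_V\in[p_V,y_V]\cap[p_V,z_V]$ for every $V$.

* If $V=U$, this holds by the choice of $c$.
* If $V$ is disjoint from $U$, then $q_V=p_V$.
* If $\partial U$ cuts $V$, then $q_V=\rho^U_V$. This point lies in both segments by Lemma 2, because $p_U\ne y_U$ and $p_U\ne z_U$.
* If $V\subsetneq U$, then $q_V=c_V\in[p_V,y_V]$. The segments $[p_U,c_U]$ and $[y_U,z_U]$ are disjoint, so one of them misses $\rho^V_U$. By Lemma 2, either $c_V=p_V$ or $y_V=z_V$. In both cases $q_V\in[p_V,z_V]$.

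Thus $\psi(p)=(m_V)_V$, and $p$ is the unique point of $I(x,y)\cap I(y,z)\cap I(x,z)$. This proves (3) and completes the proof of Theorem A. ∎

## 4. The trees are those of Behrstock, Druţu and Sapir

The *pieces* of $X_U$ are its maximal path-connected subsets without cut points. They are geodesic subspaces [DS1, §2]. Let $\tilde d(x,y)$ be $d(x,y)$ minus the total length of the nontrivial subarcs in which a geodesic $[x,y]$ meets pieces. This is a well-defined pseudometric that vanishes on pieces [DS2, §2.3]. The tree used in [BDS] is its metric quotient.

By the triangle inequality, applied to finitely many of these subarcs at a time, $\tilde d$ is the largest pseudometric that is at most $d$ and vanishes on pieces.

**Proposition 4.** *If $U$ is an annulus or $\xi(U)\ge2$, then $\tilde d=\delta_U$.*

*Proof.* For an annulus, $X_U$ is a line and both pseudometrics equal $d$. Otherwise we may take $U=S$. By the maximality of both pseudometrics, it suffices to prove the next two statements.

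*If $x\sim y$, then $\tilde d(x,y)=0$.* By (M4d), a limit of hierarchy paths from $x$ to $y$ is covered by the limits of finitely many sets $Q(\alpha^i)$. By (M5) and $\xi\ge2$, each nonempty such limit is bi-Lipschitz to a product of at least two nontrivial geodesic spaces. It therefore has no cut point and lies in a piece. So the image of the path in the $\tilde d$-quotient is finite and connected, hence a point.

*If $x_S\ne y_S$, then no piece contains both $x$ and $y$.* Fix an interior point $t$ of $[x_S,y_S]$. Every path from $x$ to $y$ has a first point $c$ with $c_S=t$. Let $V\ne S$.

* If $\rho^V_S\ne t$, then by Lemma 2 the $V$-coordinate is constant on the fibre over $t$.
* If $\rho^V_S=t$, then every earlier point $a$ of the path has $t\notin[x_S,a_S]$. So $a_V=x_V$ by Lemma 2, and $c_V=x_V$ by continuity.

Thus $\psi(c)$, and hence $c$, is independent of the path. So $c$ would be a cut point of any piece containing $x$ and $y$. ∎

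**Complexity one.** If $\xi(U)=1$, then $X_U$ is itself a tree. The first argument above shows that $T_U$ is obtained from it by collapsing the Dehn twist lines, that is, the limits of the sets $Q(\alpha)$.

In [BDS] these lines must be understood as the pieces of $X_U$. Their Lemma 4.15, which says that $\tilde d$ vanishes at bounded curve graph distance, requires this convention, and so does the theorem itself. To see the latter, let $\xi(S)\ge2$ and twist a fixed marking $\lfloor\lambda_n\rfloor$ times about a fixed curve. By (M2), this moves it a uniformly positive distance in $X_U$ for each of the infinitely many complexity-one domains $U$ containing that curve. If nothing were collapsed in these $X_U$, the $\ell^1$-sum would diverge.

## 5. Proof of Theorem B

The metric $\sigma$ below is a version of Bowditch's injective metric [B4], and the last step of the proof is Lang's fixed point argument [La]. Lemma 3 makes a direct treatment short.

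**Proposition 5.** *A subgroup of $G$ with a bounded orbit in $X$ fixes a point of $X$.*

*Proof.* Call a path *slow* if all its coordinates are $1$-Lipschitz. Let $\sigma(x,y)$ be the infimum of the durations of slow paths from $x$ to $y$. Unit-speed $D$-geodesics are slow, so Lemma 3 gives $D/\xi\le\sigma\le D$. Thus $\sigma$ is a complete $G$-invariant length metric. Let $B(p,r)$ denote its closed balls, and let $m$ denote the median of $X$. Call $K\subseteq X$ *convex* if $m(a,b,c)\in K$ whenever $a,b\in K$ and $c\in X$.

*Balls are convex.* In a real tree, the medians $u$ of $a,b,c$ and $u'$ of $a',b',c$ satisfy
$$\delta(u,u')\le\max\{\delta(a,a'),\delta(b,b')\}.$$
Indeed, if $u\ne u'$, project to $[u,u']$. Two of $a,b,c$ go to $u$ and two of $a',b',c$ go to $u'$, so $(a,a')$ or $(b,b')$ goes to $(u,u')$. Consequently, if $\gamma,\gamma'$ are slow paths of equal duration from $p$ to $a,b\in X$, then $m(\gamma(t),\gamma'(t),c)$ is a slow path from $p$ to $m(a,b,c)$. Since slow paths may pause, this proves convexity.

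*If $\sigma(p_i,p_j)\le2r$ for all $i,j$, then $\bigcap_iB(p_i,r)\neq\emptyset$.* The balls $B(p_i,r+\varepsilon)$, for all $i$ and all $\varepsilon>0$, meet pairwise. Three pairwise intersecting convex sets have a common point, namely the median of points chosen in their pairwise intersections. By induction, every finite intersection $K$ of our balls is nonempty.

Fix $o\in X$ and let $R=\sup_KD(o,K)$. This is finite because every $K$ meets one fixed ball. The nonempty closed sets
$$K^\eta=\{a\in K:D(o,a)\le R+\eta\},\qquad\eta>0,$$
form a filter base. If $D(o,K)\ge R-\eta$, then all $a,b\in K^\eta$ satisfy
$$D(a,b)=D(o,a)+D(o,b)-2D(o,m(a,b,o))\le4\eta.$$
By completeness, the sets $K^\eta$ have a common point. It lies in every $B(p_i,r)$.

*The fixed point.* Let $A$ be a nonempty invariant set of $\sigma$-diameter at most $2r$. Put
$$A_1=\bigcap_{a\in A}B(a,r),\qquad A'=\bigcap_{a\in A\cup A_1}B(a,r).$$
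The set $A\cup A_1$ has diameter at most $2r$, so $A'$ is nonempty. It is invariant and lies within $r$ of $A$. Its diameter is at most $r$, because $A'\subseteq A_1$. Start with a bounded orbit and iterate $A\mapsto A'$, halving $r$ each time. The resulting invariant sets converge to a fixed point. ∎

*Proof of Theorem B.* We use the Bestvina–Paulin construction [Be, P]. Let $\Lambda$ have a finite generating set $E$, and let $\phi_n\colon\Lambda\to\mathrm{MCG}(S)$ be pairwise non-conjugate. Choose a marking $o_n$ minimizing $\max_{e\in E}d_{\mathcal M(S)}(o_n,\phi_n(e)o_n)$, and let $\lambda_n$ be the minimum. Since the action on $\mathcal M(S)$ is proper and cocompact, $\lambda_n\to\infty$.

In the cone with these basepoints and scales, $(\phi_n)$ defines a homomorphism $\Lambda\to G$. Every point of $X$ is moved a $d$-distance at least $1$ by some generator. By Proposition 5, the orbits are unbounded.

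Finite subsets of real trees embed isometrically in $\ell^1$. So each $\delta_U$, and hence $D$, is a kernel conditionally of negative type. The function $g\mapsto D(x,gx)$ on $\Lambda$ is therefore conditionally of negative type and unbounded. On a group with property (T), every function conditionally of negative type is bounded [BHV, §2.10]. So $\Lambda$ does not have property (T). ∎

## References

[BDS] J. Behrstock, C. Druţu, M. Sapir, *Median structures on asymptotic cones and homomorphisms into mapping class groups*, Proc. London Math. Soc. 102 (2011), 503–554; arXiv:0810.5376.

[BDS2] J. Behrstock, C. Druţu, M. Sapir, *Homomorphisms into mapping class groups. An addendum*, arXiv:1005.5056.

[BKMM] J. Behrstock, B. Kleiner, Y. Minsky, L. Mosher, *Geometry and rigidity of mapping class groups*, Geom. Topol. 16 (2012).

[BM1] J. Behrstock, Y. Minsky, *Dimension and rank for mapping class groups*, Ann. of Math. 167 (2008).

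[BM2] J. Behrstock, Y. Minsky, *Centroids and the rapid decay property in mapping class groups*, J. London Math. Soc. 84 (2011).

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[Be] M. Bestvina, *Degenerations of the hyperbolic space*, Duke Math. J. 56 (1988).

[BBF] M. Bestvina, K. Bromberg, K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015).

[B1] B. Bowditch, *Coarse median spaces and groups*, Pacific J. Math. 261 (2013).

[B2] B. Bowditch, *Embedding median algebras in products of trees*, Geom. Dedicata 170 (2014).

[B3] B. Bowditch, *Some properties of median metric spaces*, Groups Geom. Dyn. 10 (2016).

[B4] B. Bowditch, *Median and injective metric spaces*, Math. Proc. Cambridge Philos. Soc. 168 (2020).

[CHK] M. Casals-Ruiz, M. Hagen, I. Kazachkov, *Real cubings and asymptotic cones of hierarchically hyperbolic groups*, preprint.

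[DS1] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, Topology 44 (2005).

[DS2] C. Druţu, M. Sapir, *Groups acting on tree-graded spaces and splittings of relatively hyperbolic groups*, Adv. Math. 217 (2008).

[Du] M. Durham, *The augmented marking complex of a surface*, J. London Math. Soc. 94 (2016); arXiv:1309.4065.

[La] U. Lang, *Injective hulls of certain discrete metric spaces and groups*, J. Topol. Anal. 5 (2013).

[MM1] H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).

[MM2] H. Masur, Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).

[Mo] B. Modami, *Prescribing the behavior of Weil–Petersson geodesics in the moduli space of Riemann surfaces*, J. Topol. Anal. 7 (2015); arXiv:1212.0051.

[P] F. Paulin, *Outer automorphisms of hyperbolic groups and small actions on $\mathbb R$-trees*, in *Arboreal Group Theory*, Springer, 1991.

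[Z] R. Zeidler, *Coarse median structures and homomorphisms from Kazhdan groups*, Geom. Dedicata 180 (2016).
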